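\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\title[Concavity, sign-coherence and maximal green sequences]{Concavity, column sign-coherence and the existence\\ of maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Li showed that a skew-symmetrizable matrix has a maximal green sequence exactly when all its irreducible principal submatrices do. We give a short proof that uses neither scattering diagrams nor representation theory. Their concatenation theorem for maximal green sequences is derived from the mutation rule alone (Theorem \ref{concat}). The uniform column sign-coherence of nonnegative matrices (Corollary \ref{uniform}) and the full reduction (Theorem \ref{main}) need only the Laurent phenomenon. The main step obtains the sign-coherence of $C$-matrices from two concavity inequalities (Theorem \ref{linear}).
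\end{abstract}

\maketitle

\section{Introduction}

The columns of a {\em $C$-matrix} are sign-coherent. This was conjectured by Fomin and Zelevinsky \cite{FZ4}, and proved for quivers by representation theory \cite{DWZ} and for skew-symmetrizable matrices by scattering diagrams \cite{GHKK}. There is also an approach through a recursive construction of Newton polytopes \cite{LP}. The introduction of \cite{BN} gives a recent account of the machinery behind the known proofs.

Keller's maximal green sequences \cite{K} are defined by the signs of these columns. Suppose that $B=\left(\begin{smallmatrix}B_1&B_3\\B_2&B_4\end{smallmatrix}\right)$ with $B_2\geq0$. Extending work of Garver and Musiker \cite{GM}, Cao and Li proved that a sequence for $B_1$ followed by a sequence for $B_4$ is maximal green for $B$ if and only if both parts are maximal green \cite[Theorem 4.5]{CL}. They deduced that the existence problem reduces to irreducible matrices \cite[Theorem 4.10]{CL}.

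Their argument imports two results from the theory of scattering diagrams. One is the sign-coherence theorem, which is also invoked in the later treatment of concatenation for quivers in \cite{BMRYZ}. The other is Muller's theorem that principal submatrices inherit maximal green sequences \cite{M}. For quivers, Muller's theorem has a second proof through Jacobian algebras and torsion classes \cite{KD}.

Here neither result is imported. Concatenation of maximal green sequences needs no sign-coherence theorem at all, since the only columns whose signs matter are green by hypothesis. A reader who wants just this statement can go from formula (\ref{row}) directly to Subsection 4.1. For the remaining statements we prove both results from the Laurent phenomenon, the only theorem quoted without proof. It implies that a tropicalized cluster transformation and its inverse are both concave. Their linear pieces preserve a skew-symmetric form, and this forces equality in the concavity inequalities.

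The contribution lies in the proofs, above all in that of Theorem \ref{linear}, which to our knowledge is new. The statement of that theorem combines sign-coherence with a tropical duality that Nakanishi and Zelevinsky \cite{NZ} derived from it. The skew-symmetric form is that of \cite{GSV,FG}, and the mutation maps and their cones are those of Reading \cite{R}. Our pairing of tropical points is close in spirit to Cao's $F$-invariant \cite{C}, whose theory takes \cite{GHKK} as an input. Lemma \ref{block} condenses the computations of \cite[Lemma 3.1, Proposition 3.6]{CL}. Lemma \ref{sub} follows Muller's idea of projecting chambers; related uses of $g$-fans and their projections appear in \cite{LiuP,AY}.

Section 2 fixes notation. Section 3 proves sign-coherence, for $C$-matrices and for all nonnegative matrices. Section 4 proves the concatenation theorem and the reduction to irreducible matrices.

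\section{Preliminaries}

Vectors are rows, $e_1,\dots,e_n$ is the standard basis of $\mathbb R^n$, and $[x]_+=\max(x,0)$. Inequalities between vectors or matrices, strict or not, are meant entry by entry.

An $n\times n$ integer matrix $B$ is {\bf skew-symmetrizable} if $SB$ is skew-symmetric for some $S=\operatorname{diag}(s_1,\dots,s_n)$ with positive integers $s_i$. An {\bf extended matrix} is such a matrix with further rows placed below it.

\begin{Definition}
For $1\leq k\leq n$, the {\bf mutation} $\mu_k$ replaces the entries $b_{ij}$ of an extended matrix by
\begin{equation}\label{mut}
b'_{ij}=\begin{cases}-b_{ij},& k\in\{i,j\},\\ b_{ij}+\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+,& k\notin\{i,j\}.\end{cases}
\end{equation}
\end{Definition}

Mutation is an involution, preserves $S$, and commutes with negating the whole matrix. It is {\em local}: $b'_{ij}$ depends only on $b_{ij}$, $b_{ik}$ and $b_{kj}$. For a sequence $\sigma=(k_1,\dots,k_s)$, write $\sigma k=(k_1,\dots,k_s,k)$ and $\mu_\sigma=\mu_{k_s}\cdots\mu_{k_1}$. Put
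$$\mu_\sigma\begin{pmatrix}B\\I_n\end{pmatrix}=\begin{pmatrix}B_\sigma\\C_\sigma\end{pmatrix},\qquad
\mu_\sigma\begin{pmatrix}B\\a\end{pmatrix}=\begin{pmatrix}B_\sigma\\\eta_\sigma(a)\end{pmatrix}\quad(a\in\mathbb R^n).$$
The {\bf mutation map} $\eta_\sigma$ is a homeomorphism of $\mathbb R^n$, and the {\bf $C$-matrix} $C_\sigma$ has rows $\eta_\sigma(e_i)$.

\begin{Definition}
(i) A matrix is {\bf column sign-coherent} if each of its columns is $\geq0$ or $\leq0$. A matrix $P$ is {\bf uniformly column sign-coherent} with respect to $B$ if the lower block of $\mu_\sigma\left(\begin{smallmatrix}B\\P\end{smallmatrix}\right)$ is column sign-coherent for all $\sigma$.

(ii) An index $k$ is {\bf green} in $C_\sigma$ if column $k$ of $C_\sigma$ is $\geq0$. The sequence $\sigma$ is {\bf green} if each $k_i$ is green in $C_{(k_1,\dots,k_{i-1})}$. It is {\bf green-to-red} if $C_\sigma\leq0$, and {\bf maximal green} if it has both properties.
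\end{Definition}

Fix $k$ and a sign $\varepsilon=\pm1$. Let $E$ and $A$ agree with $I_n$ except for the entries
$$E_{kk}=A_{kk}=-1,\qquad E_{kj}=[\varepsilon b_{kj}]_+,\qquad A_{jk}=[-\varepsilon b_{jk}]_+\qquad(j\neq k).$$
By (\ref{mut}),
\begin{equation}\label{row}
\eta_k(a)=aE\quad\text{whenever }\varepsilon a_k\geq0.
\end{equation}
In particular, a row with $a_k=0$ is fixed. We also have the standard identities
\begin{equation}\label{AE}
\mu_k(B)=ABE,\qquad A^2=E^2=I_n,\qquad ES^{-1}=S^{-1}A^T.
\end{equation}
The first holds because $\operatorname{sgn}(x)[xy]_+=x[\varepsilon y]_++[-\varepsilon x]_+y$, and the last because $b_{kj}/s_j=-b_{jk}/s_k$.

Finally, attach independent variables $x_1,\dots,x_n$ to $B$. At a mutation in direction $k$, replace $x_k$ by
\begin{equation}\label{exchange}
x_k'=x_k^{-1}\Big(\prod_{i=1}^n x_i^{[b_{ik}]_+}+\prod_{i=1}^n x_i^{[-b_{ik}]_+}\Big),
\end{equation}
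using the current matrix and variables. Let $x_{1;\sigma},\dots,x_{n;\sigma}$ be the rational functions reached after $\sigma$.

\begin{Theorem}[{Laurent phenomenon, \cite[Theorem 3.1]{FZ1}}]\label{laurent}
Every $x_{i;\sigma}$ lies in $\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.
\end{Theorem}

Positivity of the Laurent coefficients will not be used.

\section{Uniform column sign-coherence of nonnegative matrices}

We first tropicalize the exchange relation (Lemma \ref{trop}). We then show that $\eta_\sigma$ is given by one matrix on two particular cones (Theorem \ref{linear}).

Let $\Phi_k:\mathbb R^n\to\mathbb R^n$ change only the $k$-th coordinate of $z$, replacing it by
\begin{equation}\label{phi}
-z_k+\min\Big(\sum_i z_i[b_{ik}]_+,\ \sum_i z_i[-b_{ik}]_+\Big)=-z_k+\sum_i z_i[b_{ik}]_+-[(zB)_k]_+.
\end{equation}
Let $\Phi_\sigma$ be the composite of these maps along $\sigma$, each formed with the current matrix. Its inverse is the map of the same kind for $B_\sigma$ and the reversed sequence, so $\Phi_\sigma$ is a homeomorphism. Define the skew-symmetric forms
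$$\omega(u,v)=uBS^{-1}v^T=\sum_i\frac{(uB)_i\,v_i}{s_i},\qquad \omega_\sigma(u,v)=uB_\sigma S^{-1}v^T.$$

\begin{Lemma}\label{trop}
(i) All coordinates of $\Phi_\sigma$ and of $\Phi_\sigma^{-1}$ are concave functions.

(ii) $\Phi_\sigma(z)B_\sigma=\eta_\sigma(zB)$ for all $z$.

(iii) There is a dense set of points, called {\bf generic}, near each of which $\Phi_\sigma$ is multiplication by an invertible matrix $L$ such that, for all $u,v\in\mathbb R^n$,
$$\omega_\sigma(uL,vL)=\omega(u,v),\qquad \Phi_\sigma(u)\leq uL,\qquad \Phi_\sigma^{-1}(u)\leq uL^{-1}.$$
\end{Lemma}

\begin{proof}
(i) For a nonzero Laurent polynomial $f$, let $\nu_z(f)$ be the minimum of $z\cdot m$ over the monomials $x^m$ occurring in $f$. Since $\nu_z(fg)=\nu_z(f)+\nu_z(g)$, this extends to nonzero rational functions. If $f$ and $g$ are quotients of polynomials with positive coefficients, nothing cancels in their sum, so $\nu_z(f+g)=\min(\nu_z(f),\nu_z(g))$. As (\ref{exchange}) involves no subtraction, induction gives $\Phi_\sigma(z)_i=\nu_z(x_{i;\sigma})$. By Theorem \ref{laurent} this is a minimum of linear functions of $z$, hence concave. The same argument applies to $\Phi_\sigma^{-1}$.

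(ii) Choose $\varepsilon$ with $\varepsilon(zB)_k\geq0$. Then $\Phi_k(z)=zA$, and (\ref{row}) and (\ref{AE}) give $\Phi_k(z)\mu_k(B)=zBE=\eta_k(zB)$. Now iterate.

(iii) Each choice of signs along $\sigma$ gives a product $L$ of matrices $A$. The finitely many closed sets $\{z:\Phi_\sigma(z)=zL\}$ cover $\mathbb R^n$, so the union of their interiors is dense. By (\ref{AE}) we have $A\,\mu_k(B)S^{-1}A^T=BS^{-1}$ at each step, which gives the identity of forms. A concave function that agrees with a linear function on a nonempty open set is bounded above by it everywhere. Together with (i), this gives both inequalities.
\end{proof}

\begin{Theorem}\label{linear}
Let $B$ be skew-symmetrizable and let $\sigma$ be any sequence. Then
$$\eta_\sigma(a)=aC_\sigma\quad\text{whenever }a\geq0\text{ or }\eta_\sigma(a)\leq0.$$
Moreover, $C_\sigma$ is invertible and column sign-coherent.
\end{Theorem}

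\begin{proof}
Assume first that $B$ is invertible. Then so is $B_\sigma$, by (\ref{AE}), and the open sets
$$U=\{z: zB>0\},\qquad V=\{w:\Phi_\sigma(w)B_\sigma<0\}$$
are nonempty. Take generic points $z\in U$ and $w\in V$, with matrices $L$ and $M$ as in Lemma \ref{trop}(iii). Their images are $z'=zL$ and $w'=wM$, and the lemma gives
$$w\leq w'L^{-1},\qquad z'\leq zM.$$
The linear functions $\omega(z,\cdot)$ and $\omega_\sigma(\cdot,w')=-\omega_\sigma(w',\cdot)$ have strictly positive coefficients, because $zB>0$ and $w'B_\sigma<0$. Hence
\begin{equation}\label{key}
\omega(z,w)\ \leq\ \omega(z,w'L^{-1})\ =\ \omega_\sigma(z',w')\ \leq\ \omega_\sigma(zM,w')\ =\ \omega(z,w).
\end{equation}
Equality holds throughout, and therefore $z'=zM$.

Keeping $w$ fixed and varying $z$, we see by continuity that $\Phi_\sigma$ is multiplication by $M$ on the closure $\overline U$. This determines $M$, so $M$ is independent of $w$, and $\Phi_\sigma$ is multiplication by $M$ on $\overline V$ as well. By Lemma \ref{trop}(ii), $\eta_\sigma(a)=aB^{-1}MB_\sigma$ whenever $a\geq0$ or $\eta_\sigma(a)\leq0$. Taking $a=e_i$ shows that $B^{-1}MB_\sigma=C_\sigma$.

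For any $k$, both $\Phi_\sigma$ and $\Phi_{\sigma k}$ are now known to be linear on $\overline U$. By (\ref{phi}) for $B_\sigma$, the function $a\mapsto[(aC_\sigma)_k]_+$ is then linear on $\{a\geq0\}$. Writing $C_\sigma=(c_{ij})$, we get $[\sum_i c_{ik}]_+=\sum_i[c_{ik}]_+$. So column $k$ has no two entries of opposite signs.

For arbitrary $B$, apply the above to the invertible matrix $\hat B=\left(\begin{smallmatrix}B&-I_n\\I_n&0\end{smallmatrix}\right)$, which is skew-symmetrized by $\operatorname{diag}(S,S)$. By locality, the first $n$ coordinates of $\hat\eta_\sigma(a,b)$ are $\eta_\sigma(a)$. Thus the first $n$ columns of $\hat C_\sigma$ are $\left(\begin{smallmatrix}C_\sigma\\0\end{smallmatrix}\right)$, and $C_\sigma$ is column sign-coherent. The formula for $\eta_\sigma(a)$ follows from the one for $\hat\eta_\sigma$, applied to $(a,0)$ if $a\geq0$, and to $(a,b)=\hat\eta_\sigma^{-1}(\eta_\sigma(a),0)$ if $\eta_\sigma(a)\leq0$. Finally, the formula shows that every nonpositive vector has the form $aC_\sigma$, so $C_\sigma$ is invertible.
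\end{proof}

\begin{Corollary}[{\cite[Corollary 3.3]{CL}}]\label{uniform}
A nonnegative real matrix $P$ with $n$ columns is uniformly column sign-coherent with respect to every skew-symmetrizable $B$ of size $n$.
\end{Corollary}

\begin{proof}
By Theorem \ref{linear}, $\mu_\sigma$ turns $P$ into $PC_\sigma$, and each column of $C_\sigma$ is $\geq0$ or $\leq0$.
\end{proof}

\begin{Example}
For $B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\sigma=(1,2)$,
$$\Phi_\sigma(z)=\big(\min(0,z_2)-z_1,\ \min(0,z_1,z_2)-z_1-z_2\big).$$
Here $U=\{z_2<0<z_1\}$ and $V=\{z_2<z_1<0\}$. These sets are disjoint, but $\Phi_\sigma(z)=(z_2-z_1,-z_1)$ on both.
\end{Example}

\section{The existence of maximal green sequences}

We pass first from diagonal blocks to the whole matrix, and then from the whole matrix to its principal submatrices.

\subsection{Reducible matrices and concatenation}
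For green sequences, this subsection is independent of Section 3 and of Theorem \ref{laurent}.

\begin{Definition}[{\cite[Definition 4.1]{CL}}]
A skew-symmetrizable matrix is {\bf reducible} if a renumbering of its indices brings it to the form $\left(\begin{smallmatrix}B_1&B_3\\B_2&B_4\end{smallmatrix}\right)$, with $B_1$ and $B_4$ square and nonempty and with $B_2\geq0$. If no renumbering does so, it is {\bf irreducible}.
\end{Definition}

\begin{Lemma}\label{block}
Let $X=\left(\begin{smallmatrix}B_1&R\\P&Q\end{smallmatrix}\right)$ be an extended matrix with $B_1$ of size $n\times n$ and $P\geq0$. Let $\sigma$ be a sequence in $\{1,\dots,n\}$, and let $C_\sigma$ be the corresponding $C$-matrix of $B_1$. Then the lower blocks of $\mu_\sigma(X)$ are $PC_\sigma$ and $Q$.
\end{Lemma}

\begin{proof}
Assume this for $\sigma$, write $\mu_\sigma(X)=(y_{ij})$, and mutate at $k\leq n$. Column $k$ of $C_\sigma$ has a sign $\varepsilon$. Along a green sequence this holds by definition, with $\varepsilon=1$; for other sequences use Theorem \ref{linear}. Since $P\geq0$, we have $\varepsilon y_{ik}\geq0$ for all $i>n$. So by (\ref{row}), $C_\sigma$ and $PC_\sigma$ are multiplied by the same matrix $E$. Skew-symmetrizability gives $\varepsilon y_{kj}\leq0$ for all $j>n$. Hence $y_{ik}y_{kj}\leq0$ for $i,j>n$, and $Q$ does not change.
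\end{proof}

The next statement contains \cite[Theorem 4.5 and Remark 4.6]{CL}.

\begin{Theorem}\label{concat}
Let $B=\left(\begin{smallmatrix}B_1&B_3\\B_2&B_4\end{smallmatrix}\right)$ be skew-symmetrizable, with $B_1$ of size $n\times n$, $B_4$ of size $m\times m$, and $B_2\geq0$. Let ${\bf k}$ be a sequence in $\{1,\dots,n\}$ and ${\bf j}$ a sequence in $\{n+1,\dots,n+m\}$. Then $({\bf k},{\bf j})$ is maximal green for $B$ if and only if ${\bf k}$ is maximal green for $B_1$ and ${\bf j}$ is maximal green for $B_4$. The same equivalence holds for green-to-red sequences.
\end{Theorem}

\begin{proof}
Let $C$ and $D$ be the $C$-matrices of $B_1$ after ${\bf k}$ and of $B_4$ after ${\bf j}$. During ${\bf k}$, the first $n$ columns of the $C$-matrix of $B$ are those for $B_1$ padded with zeros. So ${\bf k}$ is green for $B$ exactly when it is green for $B_1$, and in the maximal green case we may assume that it is green. By Lemma \ref{block},
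$$\begin{pmatrix}B_1&B_3\\B_2&B_4\\I_n&0\\0&I_m\end{pmatrix}
\xrightarrow{\ \mu_{\bf k}\ }
\begin{pmatrix}*&B_3'\\B_2C&B_4\\C&0\\0&I_m\end{pmatrix}
\xrightarrow{\ \mu_{\bf j}\ }
\begin{pmatrix}*&*\\ *&*\\C&0\\Z&D\end{pmatrix}$$
for some $B_3'$ and $Z$. The second arrow uses only locality and the fact that each step of ${\bf j}$ fixes the rows $(C\ \ 0)$. For the same reasons, a step of ${\bf j}$ is green for $B$ exactly when it is green for $B_4$. This proves the ``only if'' part.

For the converse it remains to see that $Z=0$. From $C\leq0$ we get $B_2C\leq0$, and hence $B_3'\geq0$. So the last $m$ columns of the middle matrix are nonnegative outside $B_4$. Lemma \ref{block}, with the two groups of indices exchanged, shows that $\mu_{\bf j}$ preserves its bottom left block $0$.
\end{proof}

\subsection{Reduction to irreducible matrices}
Since $\eta_\sigma$ and $C_\sigma$ are invertible, Theorem \ref{linear} gives two descriptions of one cone:
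$$K_\sigma:=\{a:\eta_\sigma(a)\leq0\}=\{a:aC_\sigma\leq0\}.$$
For every sequence $\tau$ and every index $i$,
\begin{equation}\label{same}
a,p\in K_\sigma\ \text{ and }\ \eta_\tau(p)_i<0\quad\Longrightarrow\quad\eta_\tau(a)_i\leq0.
\end{equation}
This is Corollary \ref{uniform} for the matrix $-B_\sigma$ and the two rows $-\eta_\sigma(a)$ and $-\eta_\sigma(p)$, mutated back along $\sigma$ and then along $\tau$.

\begin{Lemma}[{cf.\ \cite{M}}]\label{sub}
The existence of a maximal green sequence passes from a skew-symmetrizable matrix $B$ to each of its principal submatrices. So does the existence of a green-to-red sequence.
\end{Lemma}

\begin{proof}
Let $B^J$ be the principal submatrix on an index set $J$. Write $C^J_\tau$ for its $C$-matrices and $a^J$ for the restriction of a vector $a$ to $J$. For a sequence $\tau$ in $J$, the mutation map of $B^J$ sends $a^J$ to $\eta_\tau(a)^J$, by locality. Say that $\tau$ {\em covers} $\sigma$ if $\eta_\tau(a)^J\leq0$ for all $a\in K_\sigma$. The empty sequence covers itself.

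Suppose that $\tau$ covers $\sigma$, and let $k$ be an index of $B$. We construct a cover of $\sigma k$. The linear forms $f_i(a)=(aC_\sigma)_i$ are a basis of the dual space, and $K_\sigma$ is the set where all of them are $\leq0$. The forms $\ell_j(a)=(a^JC^J_\tau)_j$, $j\in J$, are linearly independent. By Theorem \ref{linear} for $B^J$, we have $\ell_j(a)=\eta_\tau(a)_j\leq0$ on $K_\sigma$. So each $\ell_j$ is a nonnegative combination of the $f_i$.

Define $p\in K_\sigma$ by $f_k(p)=0$ and $f_i(p)=-1$ for $i\neq k$. Since $\eta_\sigma(p)_k=0$, we also have $p\in K_{\sigma k}$. For $j\in J$, the number $\eta_\tau(p)_j=\ell_j(p)$ is negative unless $\ell_j=\lambda f_k$ for some $\lambda>0$. At most one $j$ is exceptional in this way. If there is none, then $\tau$ covers $\sigma k$, by (\ref{same}) for $K_{\sigma k}$.

Suppose that $\ell_j=\lambda f_k$. Comparing coefficients shows that $j$ is green in $C^J_\tau$ if $k$ is green in $C_\sigma$. We claim that $\tau j$ covers $\sigma k$. As $\eta_\tau(p)_j=0$, we have $\eta_{\tau j}(p)=\eta_\tau(p)$, and this vector is negative on $J\setminus\{j\}$. Let $a\in K_{\sigma k}$. By (\ref{same}), both $\eta_\tau(a)$ and $\eta_{\tau j}(a)$ are $\leq0$ on $J\setminus\{j\}$. If $\eta_\tau(a)_j$ were negative, Theorem \ref{linear} for $B^J$ would give the contradiction
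$$\eta_\tau(a)_j=\ell_j(a)=\lambda(aC_\sigma)_k=-\lambda(aC_{\sigma k})_k\geq0.$$
Hence $\eta_{\tau j}(a)_j=-\eta_\tau(a)_j\leq0$, which proves the claim.

By induction every $\sigma$ has a cover $\tau$, which can be taken green for $B^J$ when $\sigma$ is green for $B$. If $C_\sigma\leq0$, then every $e_i$ lies in $K_\sigma$. The rows $\eta_\tau(e_i)^J$, $i\in J$, of $C^J_\tau$ are then $\leq0$, so $\tau$ is green-to-red.
\end{proof}

\begin{Theorem}[{\cite[Theorem 4.10]{CL}}]\label{main}
A skew-symmetrizable matrix admits a maximal green sequence if and only if each of its irreducible principal submatrices admits one. The same equivalence holds for green-to-red sequences.
\end{Theorem}

\begin{proof}
Necessity is Lemma \ref{sub}. For sufficiency, use induction on the size of the matrix. If it is irreducible, there is nothing to prove. Otherwise its blocks $B_1$ and $B_4$ admit sequences of the required kind by induction, and Theorem \ref{concat} joins them.
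\end{proof}

\end{document}
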